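# Which two-level atoms have a Dirac-like equation

Claude

*Autonomous unpublished manuscript*

**Abstract**. We determine all neutral two-level atoms whose interaction with laser light obeys a local, Lorentz-covariant equation of Dirac's Hamiltonian form. Such an equation exists if and only if the angular momenta of the levels are (½,½), (0,1), (1,0) or (1,1). In these cases we construct it and reduce it exactly, in any plane wave, to ordinary equations for the level amplitudes. A radiating level with $J>1$ is impossible for any number of components, any multipole couplings and any finite number of additional levels.

## 1. Introduction

Much of resonant optics rests on the two-level Hamiltonian [1]

$$H=\frac{p^2}{2m}+\frac{\omega_a}{2}(1+\tau_z)-\mathbf d\cdot\mathbf E , \tag{1}$$

where $\hbar=c=1$ and the Pauli matrices $\tau$ act on the level index. Three simplifications are built into it. The motion is Galilean, the mass does not change on excitation, and the angular momenta of the levels are suppressed.

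Brazovskaja and Brazovsky [2] proposed to replace (1) by a four-component Dirac-like equation, with free Hamiltonian $\boldsymbol\alpha\cdot\mathbf p+\beta m+\omega_a\beta(1+\Sigma_z)/2$. The square of this matrix has the eigenvalues

$$p_z^2+\Big(\sqrt{(m+\omega_a/2)^2+p_x^2+p_y^2}\pm\omega_a/2\Big)^2 . \tag{2}$$

They single out an axis, so the equation is not covariant. Bordé and co-workers [3] treat each level covariantly, as a particle with its own mass and spin. They work out spin ½ and suggest Dirac-type equations for the other spins. A relativistic particle model is given in [4]. For spin ½ in a plane wave, the exact solution with one mass is classical [5], and two masses were studied in neutrino physics [6].

Higher spins are known to be difficult. Particular couplings are acausal [7], but further terms sometimes repair them [8], so the failure of one Lagrangian settles nothing. Model-independent obstructions have been obtained for charged, gravitating or self-interacting particles [9,10]. Forward sum rules relate transition moments to other couplings without forbidding them [11]. To our knowledge, none of these results decides the question for a neutral atom.

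In this work we decide it for all angular momenta. The main new result is the impossibility of $J>1$, which holds for any finite set of levels. Its proof uses two established ideas: superconvergence of spin-flip amplitudes [12], and positivity at unphysical momentum transfer [13]. Explicit equations, built from standard vertices, show that the bound is sharp.

## 2. Dirac-like equation

To each level $b$ we assign a mass $m_b>0$, a total angular momentum $J_b$, and a spinor or tensor field $\Phi_b$ with finitely many components. A two-level atom has $b=g,e$ and $m_e>m_g$, but we allow any finite number of levels. The wave equation in an external field $F_{\mu\nu}$ is

$$\big[L(i\partial)-U_1-U_2-\dots\big]\Phi=0,\qquad L=\textstyle\bigoplus_b L_b . \tag{3}$$

Here $U_n$ is any differential operator of finite order whose coefficients have degree $n$ in $F$ and its derivatives. Thus all permanent and transition multipoles, and all contact terms, are admitted. We call (3) *Dirac-like* if it meets three conditions.

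(A) The Lagrangian $\Phi^\dagger(L-U_1-\dots)\Phi$ is Poincaré invariant and real up to a divergence.

(B) The matrix $N_b(p)=(p^2-m_b^2)L_b(p)^{-1}$ is polynomial in $p$. On the positive mass shell

$$N_b(p)=\sum_{\sigma=-J_b}^{J_b}u_{b\sigma}(p)\,u_{b\sigma}(p)^\dagger , \tag{4}$$

where the $u_{b\sigma}$ are independent free solutions that transform by Wigner rotations. This says that $\Phi_b$ describes its level, with positive norm, and nothing else.

(C) There is a finite column $\Psi=D\Phi$ that satisfies

$$i\partial_t\Psi=(\boldsymbol\alpha\cdot\mathbf p+B+W)\Psi . \tag{5}$$

The matrices $\alpha_j$ and $B$ are constant and Hermitian. The matrix $W$ is a power series in $F$ and its derivatives that vanishes at $F=0$. The differential operator $D$ may depend locally on $F$, and at $F=0$ it annihilates no free plane wave. Equation (5) must be a differential consequence of (3), order by order in $F$, whenever $F$ obeys the vacuum Maxwell equations.

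We do not require the $\alpha_j$ to anticommute or $W$ to be Hermitian, and $\Psi$ may be subject to constraints. Two levels of different mass have a *radiative transition* if $u_{b'}^\dagger U_1u_b\neq0$ for some resonant plane light wave.

**Theorem.** *In a Dirac-like equation with finitely many levels, a level with $J>1$ has no radiative transition. For any masses $m_e>m_g>0$, a two-level Dirac-like equation with a radiative transition exists if and only if*

$$(J_g,J_e)=(\tfrac12,\tfrac12),\ (0,1),\ (1,0)\ \text{or}\ (1,1). \tag{6}$$

Rotational invariance forbids all other pairs with $J_g,J_e\le1$. It is therefore enough to construct the equations for (6) and to prove the first statement.

**The dipole coupling.** Let $G_{\mu\nu}$ be $F_{\mu\nu}$ or its dual. The two choices exchange electric and magnetic dipole transitions. Put $\hat M=\mathrm{diag}(m_e,m_g)$ and

$$\mathcal L_0(\phi)=\partial_\mu\phi^*\partial^\mu\phi-m^2\phi^*\phi,\qquad \mathcal L_1(V)=-\tfrac12V^*_{\mu\nu}V^{\mu\nu}+m^2V^*_\mu V^\mu ,$$

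where $V_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu$ and each field has the mass of its level. With a real dipole constant $d\ne0$, take

$$\mathcal L_{\frac12\frac12}=\bar\psi\big(i\gamma^\mu\partial_\mu-\hat M-\tfrac d2\,\tau_x\sigma^{\mu\nu}G_{\mu\nu}\big)\psi , \tag{7}$$

$$\mathcal L_{01}=\mathcal L_0(\phi)+\mathcal L_1(V)+d\,(\phi^*G^{\mu\nu}V_{\mu\nu}+\text{c.c.}), \tag{8}$$

$$\mathcal L_{11}=\mathcal L_1(V)+\mathcal L_1(\tilde V)-(ig\,V_\mu^*G^{\mu\nu}\tilde V_\nu+\text{c.c.}),\qquad g=2d\sqrt{m\tilde m}. \tag{9}$$

Conditions (A) and (B) hold with the usual propagators. Parity is also conserved: a reflection changes each interaction at most by a sign, which the relative parity of the levels absorbs.

Lagrangian (7) is the known transition Pauli coupling [6]. It gives (5) directly, with eight components. The other two give

$$(\Box+m^2)\phi=j,\qquad \partial_\mu V^{\mu\nu}+m^2V^\nu=j^\nu . \tag{10}$$

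For (8) the sources are

$$j=dG^{\mu\nu}V_{\mu\nu},\qquad j^\nu=2d\,\partial_\mu(G^{\mu\nu}\phi),\qquad \partial_\nu j^\nu=0 .$$

For (9) they are

$$j^\nu=igG^{\nu\rho}\tilde V_\rho,\qquad \partial_\nu j^\nu=ig\big[(\partial_\nu G^{\nu\rho})\tilde V_\rho+\tfrac12G^{\nu\rho}\tilde V_{\nu\rho}\big],$$

and the same with $V$ and $\tilde V$ exchanged.

We use Kemmer's variables [14]: $\pi=\partial_t\phi$, $\mathbf w=\nabla\phi$, $X^i=V^{i0}$ and $\mathbf Y=\nabla\times\mathbf V$. Equations (10), with their consequence $m^2\partial_\nu V^\nu=\partial_\nu j^\nu$, imply

$$\begin{gathered}
\partial_t(m\phi)=m\pi,\qquad \partial_t\pi-\nabla\cdot\mathbf w=-m(m\phi)+j,\qquad \partial_t\mathbf w-\nabla\pi=0,\\
\partial_t(mV^0)+\nabla\cdot(m\mathbf V)=\partial_\nu j^\nu/m,\qquad \partial_t(m\mathbf V)+\nabla(mV^0)=-m\mathbf X,\\
\partial_t\mathbf X-\nabla\times\mathbf Y=m(m\mathbf V)-\mathbf j,\qquad \partial_t\mathbf Y+\nabla\times\mathbf X=0 .
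\end{gathered} \tag{11}$$

In the variables $(m\phi,\pi,\mathbf w)$ and $(mV^0,m\mathbf V,\mathbf X,\mathbf Y)$, the derivative matrices are real symmetric and the mass matrix is real antisymmetric. The sources $j$, $j^\nu$ and $\partial_\nu j^\nu$ contain no derivatives of these variables. Hence (11) has the form (5), with 15 components for (8) and 20 for (9).

Conversely, (11) preserves the constraints $\mathbf w=\nabla\phi$ and $\mathbf Y=\nabla\times\mathbf V$. Given these, it also preserves $\nabla\cdot\mathbf X+m^2V^0=j^0$. Data satisfying the three constraints therefore yield solutions of (10). The eigenvalues of $\boldsymbol\alpha\cdot\mathbf n$ are $0,\pm1$ for a unit vector $\mathbf n$. By the theory of symmetric hyperbolic systems [15], smooth data in any smooth field have a unique global solution, and it propagates no faster than light.

**Solution in a plane wave.** Let $n=(1,0,0,1)$, $l=(1,0,0,-1)$ and $\theta=t-z$. A plane wave of arbitrary shape and polarization is

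$$G^{\mu\nu}=n^\mu e^\nu-n^\nu e^\mu,\qquad e=(0,\mathbf e(\theta)),\qquad e_z=0 .$$

The transverse momentum and $\kappa=p^0-p_z\ne0$ are conserved. A null rotation about $n$ removes the transverse momentum without changing $G$. We may thus take every field to be $e^{-i\kappa(t+z)/2}$ times a function of $\theta$. Then $n\cdot\partial=-i\kappa$ and $\Box=-2i\kappa\,\partial_\theta$. We show that all three equations reduce exactly to

$$i\,\partial_\theta c=\Big[\frac{\hat M^2}{2\kappa}+\mathcal D(\theta)\Big]c , \tag{12}$$

where $c$ has one entry for each magnetic sublevel and $\mathcal D$ is Hermitian.

For (7), put $c=(\gamma\cdot n)\psi$. The equation reads

$$\big(\tfrac\kappa2\gamma\cdot l-\hat M\big)\psi+i\partial_\theta c+id\,\tau_x(\gamma\cdot e)\,c=0 .$$

Multiplication by $\gamma\cdot n$ gives $2\kappa\psi=(\hat M+\frac\kappa2\gamma\cdot l)c$. Substituting this back gives (12) with

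$$\mathcal D=d\,\tau_x\,\boldsymbol\sigma\cdot\mathbf e . \tag{13}$$

Here $\sigma_{x,y}=i\gamma^{1,2}$ act as Pauli matrices on the two-dimensional kernel of $\gamma\cdot n$.

For a vector field, use $\mathbf V_\perp$ and $V_\parallel=m\,n\cdot V/\kappa$. Take the corresponding components of $(\Box+m^2)V^\nu=j^\nu+\partial^\nu(\partial\cdot j)/m^2$. For (8), together with the scalar equation, they give

$$(\mathcal Dc)_\phi=-id\,\mathbf e\cdot\mathbf V_\perp,\qquad (\mathcal Dc)_\perp=id\,\mathbf e\,\phi,\qquad (\mathcal Dc)_\parallel=0 . \tag{14}$$

For (9) they give

$$(\mathcal Dc)_\perp=\frac{ig}{2\tilde m}\,\mathbf e\,\tilde V_\parallel,\qquad (\mathcal Dc)_\parallel=-\frac{ig}{2m}\,\mathbf e\cdot\tilde{\mathbf V}_\perp , \tag{15}$$

and the same with the levels exchanged. The last component $l\cdot V$ is fixed algebraically by $m^2\partial\cdot V=\partial\cdot j$. The residual of the vector equation (10) is then proportional to $n^\nu$ and has zero divergence. It vanishes because $\kappa\ne0$.

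In (13)–(15) a resonant wave drives the transition at first order. This proves existence in all the cases (6).

**The two-photon amplitude.** Now consider any Dirac-like equation, and fix a level of mass $M$ and angular momentum $J>1$. Take

$$\begin{gathered}
p,p'=(E,0,0,\mp Q),\qquad k,k'=(\omega,K,0,\pm Q),\\
E=M\cosh\eta,\qquad Q=M\sinh\eta,\qquad K^2=\omega^2-Q^2 .
\end{gathered} \tag{16}$$

For $\chi=\pm1$, let $f^\chi(k)$ be the tensor with electric vector $k^0\hat{\mathbf y}+i\chi\,\mathbf k\times\hat{\mathbf y}$ and magnetic vector $-i\chi$ times this. It is proportional to the self-dual or anti-self-dual part of $k\wedge\hat y$, so it is covariant under boosts along $x$ and $z$. The field

$$F=\varepsilon f^\chi(k)e^{-ik\cdot x}+\varepsilon'f^{-\chi}(k')e^{ik'\cdot x} \tag{17}$$

solves the Maxwell equations.

Let $u(p)$ be the matrix whose columns are all the $u_{b\sigma}(p)$ of mass $M$. At order $\varepsilon\varepsilon'$ the amplitude for $p\to p'$ is

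$$T=u(p')^\dagger\big[U_1'L(p+k)^{-1}U_1+U_1L(p-k')^{-1}U_1'+U_2\big]u(p). \tag{18}$$

Here $U_1$ and $U_1'$ are the vertices of the two waves, and $U_2$ is the vertex bilinear in them.

Write $\Lambda_x,\Lambda_z$ for boosts, and $u_{\pm J}$ for the rest states of our level with $J_z=\pm J$. Let $t^\chi(\omega,K)$ be the element of (18) between the column $\Lambda_z(-\eta)u_J$ and the row $[\Lambda_z(\eta^*)u_{-J}]^\dagger$. Both are entire in $\eta$. We establish three properties of $t^\chi$, and then show that they exclude a radiative transition.

**First property: at most linear growth.** For every real $\eta>0$,

$$t^\chi=O(\omega)\qquad\text{as }\omega\to+\infty,\ K>0. \tag{19}$$

To prove this, boost (16) along $x$ so that

$$p,p'=(\mathcal E,-R,0,\mp Q),\qquad k,k'=(\omega_1,K_1,0,\pm Q).$$

Keep $\omega_1>K_1>\|B\|$ fixed and let $R\to\infty$. Then $\omega=(\mathcal E\omega_1+RK_1)/E$ is of order $R$, while the field (17), and hence $W$, is fixed.

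Solve (3) perturbatively, starting from $u(p)e^{-ip\cdot x}$. By (C) this also solves (5), starting from $v(p)e^{-ip\cdot x}$. The matrix $v=D|_{F=0}\,u$ has independent columns.

At first order, (5) requires the inverse of $P^0-\boldsymbol\alpha\cdot\mathbf P-B$ at $P=p+k$ and at $P=p-k'$. Both spatial momenta lie along $x$. Without $B$, the eigenvalues of this matrix are

$$\mathcal E\pm\omega_1-a(R\mp K_1),$$

where $a$ runs over the eigenvalues of $-\alpha_x$. They diverge if $a\ne1$, and tend to $\pm(\omega_1+K_1)$ if $a=1$. Since $K_1>\|B\|$, both inverses stay bounded. The source of the order-$\varepsilon\varepsilon'$ term $\Psi_2$ is therefore $Zv(p)$, with $\|Z\|$ bounded in $R$.

At fixed $R$, replace $k'$ by $(1+\delta)k'$. The final momentum $p_\delta=p'-\delta k'$ is then off shell, and as $\delta\to0$,

$$(p_\delta^0-\boldsymbol\alpha\cdot\mathbf p_\delta-B)\Psi_2\to Zv(p),\qquad (p_\delta^2-M^2)\Psi_2\to v(p')T .$$

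The second limit follows from (4) and (18), since the $F$-dependent part of $D$ contributes no pole. Multiply the first relation by $v^\dagger$, taken on shell at spatial momentum $\mathbf p_\delta$. The free Hamiltonian is Hermitian, so the rows of $v^\dagger$ are its left eigenvectors. We obtain

$$v(p')^\dagger v(p')\,T=2\mathcal E\,v(p')^\dagger Z\,v(p).$$

Choose orthonormal spin bases that diagonalize $v(p)^\dagger v(p)$ and $v(p')^\dagger v(p')$, with eigenvalues $\gamma_j>0$ and $\gamma_i'>0$. Then

$$|T_{ij}|\le C\mathcal E\,(\gamma_j/\gamma_i')^{1/2}.$$

By (A), the reverse process $p'\to p$ in the complex conjugate field has amplitude $T^\dagger$. Its intermediate momenta are the same, so the same argument gives $|T_{ij}|\le C\mathcal E(\gamma_i'/\gamma_j)^{1/2}$. The product of the two bounds gives $|T_{ij}|\le C\mathcal E$. Returning to the frame (16) changes $T$ only by unitary Wigner rotations. This proves (19).

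**Second property: a kinematic factor.** For each mass $m$ in the spectrum,

$$\begin{gathered}
(p+k)^2-m^2=2E(\omega-\omega_m),\qquad (p-k')^2-m^2=-2E(\omega+\omega_m),\\
\omega_m=\frac{m^2-M^2-2Q^2}{2E}.
\end{gathered} \tag{20}$$

Multiply $t^\chi$ by these denominators, once for each distinct mass, and allow a general transverse photon momentum $(K_x,K_y)$. By (B), the result is polynomial in $\omega,K_x,K_y$ and bilinear in the two electric vectors. Its coefficients are entire in $\eta$.

Say that a quantity has weight $w$ if rotating the waves by $\varphi$ about $z$ multiplies it by $e^{iw\varphi}$. Our amplitude has weight $2J$, because it takes $J_z=J$ to $J_z=-J$.

In (17) the electric vectors are $(-i\chi Q,\ \omega,\ \pm i\chi K)$. Put

$$\xi=\frac{\omega-Q}{K}=\frac{K}{\omega+Q}.$$

The components of weight $1,0,-1$ of either vector are constant multiples of $K\xi^\chi$, $K$, $K\xi^{-\chi}$. A product of two components with total weight $w$, where $|w|\le2$, is thus a multiple of $K^2\xi^{\chi w}$.

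The polynomial coefficient of this product has weight $2J-w>0$. It is therefore $(K_x+iK_y)^{2J-w}$ times a polynomial in $\omega$ and $K_x^2+K_y^2=\omega^2-Q^2$. Moreover,

$$K^{2+2J-w}\xi^{\chi w}=K^{2J}\xi^{2\chi}(\omega+\chi Q)^{2-w}.$$

It follows that

$$t^\chi=K^{2J}\xi^{2\chi}\,h^\chi(\omega), \tag{21}$$

where $h^\chi$ is a polynomial in $\omega$ divided by the product of the denominators (20).

The substitution $(\omega,K,\chi)\to(-\omega,-K,-\chi)$ exchanges the two waves in (17) and reverses both their signs. It leaves $t^\chi$ unchanged and sends $\xi$ to $1/\xi$. Hence $h^+(\omega)=(-1)^{2J}h^-(-\omega)$. When the points $\pm\omega_m$ are distinct, let $r_m^\chi$ be the residue of $h^\chi$ at $\omega_m$. Then

$$h^+(\omega)=\text{polynomial}+\sum_m\Big[\frac{r_m^+}{\omega-\omega_m}-(-1)^{2J}\frac{r_m^-}{\omega+\omega_m}\Big]. \tag{22}$$

By (19) and (21), $h^+=O(\omega^{1-2J})$. For half-integer $J\ge\frac32$, the coefficient of $\omega^{-1}$ in its expansion at infinity must vanish. For integer $J\ge2$, the coefficient of $\omega^{-2}$ must vanish. Thus

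$$\begin{aligned}
\sum_m(r_m^++r_m^-)&=0\qquad(J\text{ half-integer}),\\
\sum_m\omega_m(r_m^++r_m^-)&=0\qquad(J\text{ integer}).
\end{aligned} \tag{23}$$

The expansion coefficients are entire functions of $\eta$ divided by powers of $E$. So (23) extends to complex $\eta$ with $E\ne0$.

**Third property: positivity.** Take $\eta=\lambda+i\pi/2$ with $\lambda>0$. Then

$$E=iM\sinh\lambda,\qquad Q=iM\cosh\lambda,\qquad i\omega_m=\frac{m^2+M^2\cosh2\lambda}{2M\sinh\lambda}>0 . \tag{24}$$

The points $\pm\omega_m$ are all distinct. At $\omega=\omega_m$ we have $K^2=(E+\omega_m)^2-m^2<0$, and we choose the root with $iK>0$. The number $\xi$ is then real and nonzero.

The fields carry finite-dimensional representations, so covariance extends analytically to complex boosts. Apply $\Lambda_x(i\pi/2)$, which maps $(p^0,p_x)$ to $(ip_x,ip^0)$. The momenta become

$$p,p'=(0,iE,0,\mp Q),\qquad k,k'=(iK,i\omega_m,0,\pm Q).$$

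Now $p'=p^*$ and $k'=k^*$, and $P=p+k$ is real and lies on the positive shell of mass $m$. The two waves in (17) are complex conjugates. By (A), the two vertices in the first term of (18) are Hermitian conjugates.

The initial column has become $\hat u=\Lambda_x(i\pi/2)\Lambda_z(-\eta)u_J$. The final row has become the adjoint of $\hat u'=\Lambda_x(-i\pi/2)\Lambda_z(\eta^*)u_{-J}$. Conjugation by $\Lambda_x(-i\pi)$ reverses boosts along $z$, so

$$\Lambda_z(\eta)\,\Lambda_x(-i\pi)\,\Lambda_z(\eta^*)=\Lambda_z(i\pi)\,\Lambda_x(-i\pi).$$

The right side acts on four-vectors as $\mathrm{diag}(1,-1,1,-1)$. It is a rotation through $\pm\pi$ about $y$, and takes $u_{-J}$ to $\pm u_J$. Therefore $\hat u'=\pm\hat u$, with a sign independent of $m$ and $\chi$. In this frame the largest spin flip is a diagonal matrix element.

Equations (4), (18) and (21) now give

$$r_m^\chi=\frac{\pm1}{2EK^{2J}\xi^{2\chi}}\sum_{b:\,m_b=m}\ \sum_\sigma\big|u_{b\sigma}(P)^\dagger U_1\hat u\big|^2 . \tag{25}$$

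The phase of the prefactor is the same for all $m$ and $\chi$, including $m=M$. By (24), all the $\omega_m$ also have one phase. The terms of (23) therefore cannot cancel, and every square in (25) vanishes.

**End of the proof.** Fix a level $b$ with $m_b=m\ne M$. Undoing the complex boost, we have shown that

$$N_b(p+k)\,U_1\,\Lambda_z(-\eta)u_J=0\qquad\text{at }\omega=\omega_m , \tag{26}$$

for both $\chi$ and all $\eta=\lambda+i\pi/2$ with $\lambda>0$. Continue (26) to $\eta=0$ along a path that avoids the isolated zeros of $E$ and of $K^2=\omega_m^2-Q^2$.

At $\eta=0$ the atom is at rest and $\omega_m=(m^2-M^2)/2M\ne0$. The first wave in (17) is a resonant, circularly polarized wave along the $x$ axis. It describes absorption if $m>M$ and emission if $m<M$.

Its vertex shifts $J_x$ by a fixed unit, so different eigenstates of $J_x$ go to orthogonal final states. The state $u_J$ has a nonzero component along every eigenstate of $J_x$. Hence (26) forces the whole vertex to vanish, for both circular polarizations. Every resonant configuration is Lorentz equivalent to this one, so the level has no radiative transition. ∎

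## 3. Concluding remarks

The theorem settles the question about components raised in [2]. At fixed $\mathbf p$, the free Hamiltonian in (5) has $2J_b+1$ eigenvectors of positive energy for each level. The complex Lorentz transformation $p\to-p$ gives as many of negative energy. At least $4(J_g+J_e+1)\ge8$ components are therefore needed, and (7) attains eight.

In a plane wave, however, two-component equations are exact. For (13) the operator $\tau_z\sigma_z$ is conserved, so (12) splits into two such equations for any polarization. Their transition frequency is

$$\omega_\kappa=\frac{m_e^2-m_g^2}{2(p^0-p_z)},$$

which contains the Doppler and recoil shifts to all orders. For circular light of amplitude $e_0$ and frequency $\omega$, switched on at $\theta=0$, the two ground sublevels are excited with probabilities

$$\frac{d^2e_0^2}{\Omega_\pm^2}\sin^2\Omega_\pm\theta,\qquad \Omega_\pm^2=d^2e_0^2+\tfrac14(\omega_\kappa\mp\omega)^2 .$$

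No rotating-wave or long-wavelength approximation enters.

The obstruction for $J>1$ is quantitative, because condition (C) was used only in (19). Under (A) and (B) alone, a radiative transition makes the relevant sum in (23) nonzero except at isolated $\eta$. The amplitude then grows at least as $\omega^{2\lceil J\rceil-2}$. If $W$ is allowed to be a spatial differential operator of order $r$, the proof of (19) gives $\|Z\|=O(R^{2r})$ and $t^\chi=O(\omega^{2r+1})$. Hence $J\le r+1$. Even field-dependent matrices $\alpha_j$ cannot go beyond $J=2$. We leave open whether they can reach $J=\frac32$ or $2$.

The theorem concerns exact local covariance of a neutral atom with finitely many levels. It does not limit the use of (1) for slow atoms, and it does not cover ions or an infinite spectrum.

In summary, a two-level atom has a Dirac-like equation exactly in the four cases (6). With nuclear spin ignored, the alkali $D_1$ line and the alkaline-earth $^1S_0$–$^1P_1$ line have one. The $D_2$ line has none, and no finite set of further levels can supply it.

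## References

1. L. Allen and J. H. Eberly, *Optical Resonance and Two-Level Atoms* (Wiley, 1975).
2. N. V. Brazovskaja and V. Ye. Brazovsky, arXiv:quant-ph/0301115.
3. Ch. J. Bordé, A. Karasiewicz and Ph. Tourrenc, Int. J. Mod. Phys. D **3**, 157 (1994); Ch. J. Bordé, J.-C. Houard and A. Karasiewicz, arXiv:gr-qc/0008033.
4. D. Alba, H. W. Crater and L. Lusanna, arXiv:1107.1669.
5. V. G. Bagrov and D. M. Gitman, *Exact Solutions of Relativistic Wave Equations* (Kluwer, 1990).
6. M. Dvornikov, arXiv:1806.08719.
7. G. Velo and D. Zwanziger, Phys. Rev. **186**, 1337 (1969); **188**, 2218 (1969).
8. M. Porrati and R. Rahman, arXiv:0906.1432.
9. N. Arkani-Hamed, T.-C. Huang and Y.-t. Huang, arXiv:1709.04891.
10. N. Afkhami-Jeddi, S. Kundu and A. Tajdini, arXiv:1811.01952; B. Bellazzini, F. Riva, J. Serra and F. Sgarlata, arXiv:1903.08664; S. Kundu, E. Palti and J. Quirant, arXiv:2311.00022.
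11. H. R. Grigoryan and M. Porrati, arXiv:1204.1064.
12. V. de Alfaro, S. Fubini, G. Furlan and C. Rossetti, Phys. Lett. **21**, 576 (1966); T. L. Trueman, Phys. Rev. Lett. **17**, 1198 (1966).
13. G. Mahoux and A. Martin, Phys. Rev. **174**, 2140 (1968); C. de Rham, S. Melville, A. J. Tolley and S.-Y. Zhou, arXiv:1706.02712.
14. N. Kemmer, Proc. R. Soc. A **173**, 91 (1939).
15. K. O. Friedrichs, Commun. Pure Appl. Math. **7**, 345 (1954).
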